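\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Maximal and CMC slices of asymptotically de Sitter spacetimes]{Maximal and constant mean curvature slices of asymptotically de Sitter spacetimes: existence, compactness and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

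\begin{document}

\begin{abstract}
We study the prescribed mean curvature equation $H_\Sigma=f$ for Cauchy hypersurfaces of a spatially compact spacetime of dimension $n+1\geq3$, with smooth spacelike past and future conformal infinity and asymptotic curvature $\kappa^2$. When $|f|<n\kappa$ at infinity, the natural barriers come in the wrong order. We prove that, if there are no null lines, the set of solutions is nevertheless non-empty and compact. No energy condition, symmetry or smallness is required. As a consequence, every four-dimensional vacuum spacetime with $\Lambda>0$ and with such a conformal infinity has a Cauchy hypersurface of constant mean curvature $H$ if and only if $H^2<3\Lambda$; in particular, it has a maximal one. For time-symmetric spacetimes without null lines, a symmetric minmax argument gives $k$ further pairs of maximal Cauchy hypersurfaces whenever the slice of symmetry has Morse index at least $k+1$.
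\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper deals with \emph{existence and multiplicity} for the problem
\begin{equation}\label{eq:problem}
H_\Sigma=f|_\Sigma,\qquad \Sigma\ \text{a smooth spacelike Cauchy hypersurface of }(M,g),
\end{equation}
where $H_\Sigma=\operatorname{div}_\Sigma\nu$ and $\nu$ is the future unit normal. The conditions on the spacetime are:
\begin{itemize}
\item[$(g_1)$] $M=(-T,T)\times S$, with $S$ a closed connected manifold of dimension $n\geq2$, and
\[
g=\Omega^{-2}\tilde g,\qquad \tilde g=-dt^2+\sigma_t .
\]
The Riemannian metrics $\sigma_t$ and the function $\Omega$ are smooth on $\overline M=[-T,T]\times S$, with $\Omega>0$ in $M$, while $\Omega=0$ and $\kappa:=|\partial_t\Omega|>0$ on $\scri^\pm:=\{\pm T\}\times S$;
\item[$(g_2)$] $(M,g)$ has no null line, that is, no inextendible achronal null geodesic.
\end{itemize}
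The prescribed function is only restricted at infinity:
\begin{itemize}
\item[$(f_1)$] $f\in C^\infty(\overline M)$, with $f<n\kappa$ on $\scri^+$ and $f>-n\kappa$ on $\scri^-$.
\end{itemize}
Condition $(g_1)$ is a normal form for globally hyperbolic spacetimes having a compact conformal completion with spacelike past and future boundary: one follows the gradient lines of a temporal function which is constant on $\scri^\pm$, and absorbs the lapse into $\Omega$. Such spacetimes are called \emph{asymptotically simple and de Sitter} \cite{AG,Ga}. Their sectional curvatures tend to $\kappa^2$ at infinity. By a theorem of Friedrich \cite{Fr}, for $n=3$ they include all sufficiently small smooth vacuum perturbations of de Sitter space.

It is a long-standing problem to decide which spatially compact spacetimes contain a Cauchy hypersurface of constant mean curvature (CMC); see \cite{DH,Re}. Much of the theory of the Einstein constraint and evolution equations starts from such a slice. The general existence theorems rest either on the timelike convergence condition \cite{Ba88b,GL,MO} or on ordered barriers \cite{EH,Ge83,Ge00}, namely a slice with $H\geq f$ lying in the \emph{past} of a slice with $H\leq f$. Under the timelike convergence condition, the geodesically complete case has recently been settled by McCann and Ohanyan \cite{MO}.

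For the complete spacetimes $(g_1)$, which correspond to a positive cosmological constant, neither mechanism is available. The timelike convergence condition fails, and the universe first contracts and then expands, so that the slices near $\scri^\pm$ are barriers in the reverse order. The theorem of Galloway and Ling \cite{GL} for $\Lambda>0$ needs a slice with $H\geq n\kappa$, and no vacuum spacetime satisfying $(g_1)$ has one (see Section \ref{sec:conclusion}). Other results concern constant curvature \cite{ABBZ} or homogeneous models \cite{He}. The closest work is that of Fajman and Kr\"oncke \cite{FK}, who find a maximal slice in small perturbations of $-dt^2+\cosh^2t\,\gamma$, with $\gamma$ Einstein, by the implicit function theorem. Their argument needs $\Delta_\gamma+n$ to be invertible, which excludes the round sphere. To our knowledge, the problem has thus remained open even for small vacuum perturbations of de Sitter space.

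\medbreak
We solve it without any smallness assumption.

\begin{theorem}\label{th-existence}
Assume $(g_1)$, $(g_2)$ and $(f_1)$. Then problem \eqref{eq:problem} has a solution. Moreover, all solutions lie in one compact subset of $M$, and they form a compact set in the $C^\infty$ topology.
\end{theorem}

Under $(g_1)$ null geodesics are complete. Hence $(g_2)$ follows, in every dimension, from the null energy condition together with the null generic condition, since these produce conjugate points on every complete null geodesic \cite[Chapter 12]{BEE}. For four-dimensional vacuum spacetimes, a rigidity theorem of Galloway \cite{Ga} allows us to drop $(g_2)$ altogether, and the answer is complete.

\begin{corollary}\label{cor-vacuum}
Assume $(g_1)$ with $n=3$, and let $\Ric=\Lambda g$. Then $(M,g)$ has a Cauchy hypersurface of constant mean curvature $H$ if and only if $H^2<3\Lambda$. For each such $H$, the set of these hypersurfaces is compact if and only if $(M,g)$ is not isometric to de Sitter space.
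\end{corollary}

In particular, each of these spacetimes evolves from maximal initial data.

\begin{remark}\label{rem-sharp}
Neither $(f_1)$ nor $(g_2)$ can be removed from Theorem \ref{th-existence}.
\begin{itemize}
\item Let $T=\pi/2$, $\Omega=\cos t$ and $\sigma_t=\sigma$, with $\operatorname{diam}(S,\sigma)<\pi$. Then $(g_1)$ and $(g_2)$ hold with $\kappa=1$, and the level sets of $t$ have mean curvature $n\sin t$. Comparison at the highest and lowest points shows that every CMC Cauchy hypersurface has $|H|<n$.
\item Let $g_{dS}=\cos^{-2}t\,(-dt^2+\sigma_{\mathbb S^n})$ be the de Sitter metric, $x_1$ a coordinate function on $\mathbb S^n$, and $W=x_1\cos t\,\partial_t+\sin t\,Dx_1$ a boost Killing field. The metric $g=e^{2x_1\sin t}g_{dS}$ satisfies $(g_1)$. On any spacelike hypersurface of $g$,
\[
\operatorname{div}_\Sigma W=nW(x_1\sin t)=n\bigl(x_1^2\cos^2t+(1-x_1^2)\sin^2t\bigr),
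\]
which is positive off the set $\{t=x_1=0\}$. Since $\int_\Sigma\operatorname{div}_\Sigma W=0$ when $\Sigma$ is closed and maximal, there is no maximal Cauchy hypersurface.
\end{itemize}
In the second example $\kappa$ is not constant. We do not know whether existence can fail when $\kappa$ is constant, $f=0$ and null lines are present.
\end{remark}

For the multiplicity result we add a time reflection symmetry:
\begin{itemize}
\item[$(g_3)$] $\sigma_{-t}=\sigma_t$ and $\Omega(-t,x)=\Omega(t,x)$.
\end{itemize}
The slice $\Sigma_0=\{t=0\}$ is then totally geodesic. We write $\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ for the eigenvalues of its Jacobi operator $-\Delta_{\Sigma_0}+\Ric(\nu,\nu)$.

\begin{theorem}\label{th-multiplicity}
Assume $(g_1)$, $(g_2)$, $(g_3)$, and let $\lambda_k<0$ for some $k\geq1$. Then $(M,g)$ contains at least $k$ distinct pairs of maximal Cauchy hypersurfaces whose volume is larger than that of $\Sigma_0$. The two members of each pair are exchanged by the time reflection.
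\end{theorem}

For instance, let $\sigma_t=\sigma$ with $\operatorname{diam}(S,\sigma)<2T$, and let $\Omega=\Omega(t)$ be even with $\Omega(0)=1$. Then $\lambda_k<0$ means that $-n\Omega''(0)$ exceeds the $k$-th positive eigenvalue of $-\Delta_\sigma$.

The proofs follow the scheme used by Boscaggin and Ziegele \cite{BZ} for the Neumann problem for the mean curvature equation in Minkowski space. There, the spacelike constraint bounds the oscillation, so compactness can be lost only along the constants, and a truncation controls that direction. A genus minmax over small spheres of eigenfunctions gives critical points, at the price of one dimension, and an a priori bound removes the truncation.

Two steps change in our setting. First, the light cones depend on the unknown, so the nonsmooth theorems of \cite{ABT} used in \cite{BZ} do not apply; we deform by the mean curvature flow of Ecker and Huisken \cite{EH} instead. Second, infinity is reached in finite conformal time, so a bound on the oscillation does not keep solutions away from it. Indeed, in de Sitter space the boosts carry the equator out of every compact set, much as conformal maps do for the Yamabe equation on the sphere. The main new step is to show that solutions approaching infinity always create a light ray joining $\scri^+$ to $\scri^-$.

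Section \ref{sec:prelim} collects the geometric tools and sets up the truncated variational problem. Section \ref{sec:existence} contains the a priori bound, from which Theorem \ref{th-existence} and Corollary \ref{cor-vacuum} are derived. Theorem \ref{th-multiplicity} is proved in Section \ref{sec:multiplicity}.

\section{Preliminaries}\label{sec:prelim}

Unless otherwise stated, $(g_1)$, $(g_2)$ and $(f_1)$ are in force from now on.

\subsection{Geometric setting}
We extend $\sigma_t$ smoothly to $t\in\R$, independently of $t$ near $\pm\infty$. The cylinder $(\R\times S,\tilde g)$ is globally hyperbolic. Let $\Sigma_u$ denote the graph $\{t=u(x)\}$, and put
\[
\mathcal K:=\{u\in C^\infty(S):|Du|_{\sigma_u}<1\},\qquad w:=(1-|Du|^2_{\sigma_u})^{-1/2},
\]
with the $C^\infty$ topology on $\mathcal K$. We call $w$ the \emph{tilt}; it equals $dt(\tilde\nu)$, where $\tilde\nu$ is the future $\tilde g$-unit normal. The metrics $\sigma_t$ are uniformly equivalent. Hence $\mathcal K$ is equi-Lipschitz, and there is $D_0>0$ with
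\begin{equation}\label{eq:osc}
\max u-\min u\leq D_0\qquad\text{for every }u\in\mathcal K.
\end{equation}
For $u\in\mathcal K$, a future causal curve can cross $\Sigma_u$ only upwards, hence only once. The spacelike Cauchy hypersurfaces of $M$ are exactly the graphs of the functions $u\in\mathcal K$ with $|u|<T$.

Condition $(g_2)$ enters only through the next lemma, which is in the spirit of \cite{GW}.

\begin{lemma}\label{lem:causal}
Let $u$ be a uniform limit of functions in $\mathcal K$. Then $\Sigma_u$ is achronal in the cylinder and contains every causal curve whose endpoints it contains. Moreover, $\Sigma_u$ does not meet both $\scri^-$ and $\scri^+$.
\end{lemma}

\begin{proof}
Achronality passes to the limit because the chronological relation is open. Suppose that a point of a causal curve with endpoints on $\Sigma_u$ lies off $\Sigma_u$. Then the point of $\Sigma_u$ on the same vertical line is chronologically related to one of the endpoints, which is impossible.

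Let $p\in\scri^-$. The set $I^+(p)\cap\scri^+$ is open and non-empty. If it were not the whole connected set $\scri^+$, it would have a boundary point $q\in J^+(p)\setminus I^+(p)$. An achronal null geodesic would then join $p$ to $q$, and its interior would be a null line of $M$. So every point of $\scri^-$ is chronologically related to every point of $\scri^+$, and the last claim follows.
\end{proof}

The following gradient estimates are known: see \cite{Ec,Ge00} for (i) and \cite{Ba88a} for (ii). We recall the proof to make clear that no energy condition is involved.

\begin{lemma}\label{lem:gradient}
In a spacetime with metric $\hat g$, fix a compact set $\mathcal C$, a future unit timelike vector field $E$, and smooth functions $\hat f$ and $\zeta$, the latter with timelike gradient. On spacelike hypersurfaces put $w=-\hat g(\nu,E)$. There are constants $C,m$ such that:
\begin{itemize}
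\item[(i)] if closed spacelike hypersurfaces move inside $\mathcal C$ with velocity $(H-\hat f)\nu$, then $w$ never exceeds $C$ times its initial maximum;
\item[(ii)] if $\Sigma$ has no boundary, $H_\Sigma=\hat f$, and $\Sigma\cap\{\zeta\geq0\}$ is a compact subset of $\mathcal C$, then $w\zeta^m\leq C$ on this subset.
\end{itemize}
The constants are uniform along smoothly convergent sequences of such data.
\end{lemma}

\begin{proof}
Let $\eta$ be the time of the flow, which is stationary in case (ii). Put $\mathcal L=\partial_\eta-\Delta_\Sigma$ and $B=|\nabla\log w|$, where $\nabla$ is the gradient on $\Sigma$. Let $A$ be the second fundamental form and $\|A\|\leq|A|$ its operator norm. The standard identities for $w$ \cite{Ba84,EH} give $\mathcal Lw\leq-|A|^2w+C(|A|w^2+w^3)$ and $|\nabla w|\leq\|A\|w+Cw^2$. Thus
\begin{equation}\label{eq:logw}
\mathcal L\log w\leq B^2-|A|^2+C(|A|w+w^2),\qquad B\leq\|A\|+Cw.
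\end{equation}
Also, $\mathcal L\zeta=-\hat f\,d\zeta(\nu)-\tr_\Sigma\hat\nabla^2\zeta$, so that
\[
|\mathcal L\zeta|\leq Cw^2,\qquad C^{-1}w^2-C\leq|\nabla\zeta|^2\leq Cw^2 .
\]

(i) We may assume $\zeta\geq0$ on $\mathcal C$. Writing $|A|=B+b$ with $b\geq-Cw$, we get from \eqref{eq:logw} that $\mathcal L\log w\leq C(Bw+w^2)$. At a maximum of $\log w+e^{m\zeta}$ reached at a positive time we have $B=me^{m\zeta}|\nabla\zeta|$. For $m\geq1$ it follows that
\[
0\leq Cmw^2-m^2(C^{-1}w^2-C).
\]
For $m$ large this bounds $w$ at the maximum point.

(ii) As $H$ is bounded, $|A|^2\geq(1+\frac1n)\|A\|^2-C$. Hence \eqref{eq:logw} and Young's inequality give $\mathcal L\log w\leq-\frac1{2n}B^2+Cw^2$. At a maximum of $\log w+m\log\zeta$ on $\Sigma\cap\{\zeta>0\}$ we have $B=m|\nabla\zeta|/\zeta$. Multiplying by the bounded quantity $\zeta^2$, we obtain
\[
\Bigl(\frac{m^2}{2n}-m\Bigr)(C^{-1}w^2-C)\leq Cmw^2,
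\]
and we conclude as before.
\end{proof}

\subsection{Variational framework}\label{sec:variational}
Put $s:=T-|t|$. For $0\leq s\leq T/2$ we can write $\Omega=se^{-\psi}$, with $\psi$ smooth and $e^{-\psi}=\kappa$ on $\scri^\pm$. We extend $\psi$ smoothly to $s\leq0$, independently of $t$ near $\pm\infty$.

We truncate the metric and the prescribed function at different scales. For $0<\eps<\min\{1,T/2\}$, choose a smooth function $\rho_\eps:\R\to(0,\infty)$ with $\rho_\eps(s)=s$ for $s\geq\eps^3$ and $\rho_\eps(s)\leq\eps^3$ for $s\leq\eps^3$. Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $g_\eps=g$ and $f_\eps=f$ where $s\geq\eps$. Where $s\leq T/2$, set
\[
g_\eps:=e^{2\phi_\eps}\tilde g,\qquad
\phi_\eps:=\psi-\log\eps+\int_s^\eps\frac{dr}{\rho_\eps(r)},\qquad
f_\eps:=\chi\Bigl(\frac{\log s}{\log\eps}\Bigr)f,
\]
with $f_\eps=0$ for $s\leq\eps^2$. The two definitions agree on the overlap and give smooth data on $\R\times S$. In fact $g_\eps=g$ for $s\geq\eps^3$. The truncated problem is
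\begin{equation}\label{eq:modified}
H_\eps=f_\eps\quad\text{on }\Sigma_u,\qquad u\in\mathcal K,
\end{equation}
where $H_\eps$ is the mean curvature for $g_\eps$.

Let $\tilde H$ be the mean curvature for $\tilde g$. In the region $t\geq T/2$ we have
\begin{equation}\label{eq:conformal}
e^{\phi_\eps}(H_\eps-f_\eps)=\tilde H+n\,d\psi(\tilde\nu)+\frac{nw-F_\eps}{\rho_\eps(s)},\qquad F_\eps:=e^\psi f_\eps .
\end{equation}
By $(f_1)$ there are $h_0\in(0,1)$ and $0<d<\min\{1,T/2\}$, independent of $\eps$, such that
\begin{equation}\label{eq:F}
F_\eps\leq nh_0\qquad\text{for }t\geq T-d.
\end{equation}
From now on $\eps<d$. On a slice $\{t=c\}$ with $c\geq T-d$, the right-hand side of \eqref{eq:conformal} is at least $n(1-h_0)/d-C$. Decreasing $d$, and arguing in the same way in the past, we arrange that
\begin{equation}\label{eq:slices}
\pm(H_\eps-f_\eps)>0\quad\text{on every slice }\{t=c\}\text{ with }\pm c\geq T-d.
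\end{equation}

The solutions of \eqref{eq:modified} are the critical points of
\[
I_\eps(u):=\Vol_{g_\eps}(\Sigma_0)-\Vol_{g_\eps}(\Sigma_u)+\int_S\int_0^{u(x)}f_\eps\,dV_{g_\eps}.
\]
We move graphs with $g_\eps$-normal speed $H_\eps-f_\eps$. This is a quasilinear parabolic equation for $u$, which is uniformly parabolic as long as $u$ and $w$ are bounded. By the standard theory \cite{EH,Li}, it generates a continuous local semiflow $\Phi_\eta$ on $\mathcal K$, with open domain, and
\begin{equation}\label{eq:decrease}
\frac{d}{d\eta}I_\eps(\Phi_\eta u)=-\int_{\Sigma_{\Phi_\eta u}}(H_\eps-f_\eps)^2 .
\end{equation}
Define
\[
U^+:=\{u\in\mathcal K:\min u>T-d\},\qquad U^-:=\{u\in\mathcal K:\max u<-T+d\}.
\]
Let $\mathcal A^\pm$ be the set of initial data whose orbit meets $U^\pm$, and let
\[
\mathcal Z:=\mathcal K\setminus(\mathcal A^+\cup\mathcal A^-).
\]
This set takes the place of the space of zero-mean functions in \cite{BZ}.

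\begin{lemma}\label{lem:compactness}
The following statements hold.
\begin{itemize}
\item[(i)] The sets $\mathcal A^+$ and $\mathcal A^-$ are open and disjoint.
\item[(ii)] Every solution of \eqref{eq:modified} lies in $\mathcal Z$, and $|u|\leq T+D_0$ for all $u\in\mathcal Z$.
\item[(iii)] If $Y\subset\mathcal Z$ is compact and non-empty, the orbits starting in $Y$ exist for all $\eta\geq0$. The closure $\widehat Y$ of their union is a compact, positively invariant subset of $\mathcal Z$, and it contains a solution of \eqref{eq:modified}.
\end{itemize}
\end{lemma}

\begin{proof}
At a minimum point of $u\in U^+$, the mean curvature of $\Sigma_u$ is at least that of the slice through the same point. So $H_\eps>f_\eps$ there, by \eqref{eq:slices}. Hence $U^+$ is positively invariant and contains no solution, and the same holds for $U^-$. Since $U^\pm$ are open and disjoint, (i) follows. Using \eqref{eq:osc}, we also get (ii).

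The set $\mathcal Z$ is closed in $\mathcal K$ and positively invariant. By (ii) and Lemma \ref{lem:gradient}(i), both $u$ and $w$ are uniformly bounded along the orbits starting in $Y$. The H\"older gradient estimate and the Schauder estimates \cite{Li} then bound all derivatives. This gives global existence and the compactness of $\widehat Y$ in $\mathcal K$; positive invariance follows by continuity. By \eqref{eq:decrease}, a minimum point of $I_\eps$ on $\widehat Y$ solves \eqref{eq:modified}.
\end{proof}

\section{Proof of Theorem \ref{th-existence}}\label{sec:existence}

The core of the proof is the following a priori bound.

\begin{proposition}\label{prop:truncation}
There is $\eps_0\in(0,d)$ such that, for all $\eps<\eps_0$, every solution of \eqref{eq:modified} satisfies $|u|\leq T-\eps_0$. In particular, its graph solves \eqref{eq:problem}.
\end{proposition}

As in the method of Gidas and Spruck \cite{GS}, we shall rescale around the highest point of a solution. A Liouville-type lemma makes the rescaled hypersurface almost null at large distances. A comparison with light cones then carries this information back to the original scale.

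\subsection{A Liouville-type lemma}
The model near $\scri^+$ is the half-space $\{(s,x):s>0,\ x\in\R^n\}$ with the metric
\[
g_0=s^{-2}(-ds^2+|dx|^2),
\]
where $s$ decreases towards the future. Its horizontal hyperplanes have mean curvature $n$. The next proof is an Alexandrov reflection argument; compare \cite{CGS,dCL,Mo}.

\begin{lemma}\label{lem:liouville}
Let $v:\R^n\to[1,\infty)$ be smooth, with $|Dv|<1$. If the graph $\{s=v(x)\}$ has constant mean curvature $nh<n$ for $g_0$, then
\[
\limsup_{|x|\to\infty}\frac{v(x)}{|x|}=1.
\]
\end{lemma}

\begin{proof}
Otherwise $v(x)\leq c|x|+C$ for some $c<1$. Since $h\neq1$, the graph has two points at different heights. The straight line through them is spacelike and meets $\{s=0\}$. After a translation in $x$, both points therefore lie on one ray from the origin, inside the region $\{0<s<|x|\}$. In this region we use the coordinates
\[
s=e^\xi\sinh\beta,\quad x=e^\xi\cosh\beta\;\omega,\qquad
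g_0=\frac{-d\beta^2+d\xi^2+\cosh^2\beta\,d\omega^2}{\sinh^2\beta},
\]
with $\xi\in\R$, $\beta>0$ and $\omega\in\mathbb S^{n-1}$. For fixed $(\xi,\omega)$, the function $s-v(x)$ has positive $\beta$-derivative. It is negative at $\beta=0$ and positive for large $\beta$. So in this region the hypersurface is a smooth spacelike graph $\beta=b(\xi,\omega)$ over the whole of $\R\times\mathbb S^{n-1}$. It has three properties.
\begin{itemize}
\item[(a)] $b\to+\infty$ uniformly as $\xi\to-\infty$, because $e^\xi\sinh b\geq1$.
\item[(b)] $b$ is bounded on every set $\{\xi\geq\xi_0\}$, because $\tanh b\leq c+C/|x|$ and $|x|\geq e^\xi$.
\item[(c)] $\partial_\xi b<0$ for all sufficiently negative $\xi$. Indeed, as $\xi\to-\infty$ we have $\tanh b\to1$. So $x$ stays in a fixed ball, on which $|Dv|\leq c'<1$, and eventually $\partial_\xi(s-v)=s-x\cdot Dv\geq|x|(\tanh b-c')>0$.
\end{itemize}

For $\theta\in\R$ and $\xi\leq\theta$, put $b_\theta(\xi,\omega):=b(\xi,\omega)-b(2\theta-\xi,\omega)$. Let $\Theta$ be the closed set of those $\theta$ for which $b_\theta\geq0$. By (a)--(c), it contains all sufficiently negative $\theta$. By (a) and (b), $b_\theta\to+\infty$ as $\xi\to-\infty$, locally uniformly in $\theta$.

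The reflection $\xi\mapsto2\theta-\xi$ is an isometry of $g_0$ preserving the time orientation. Hence $b_\theta$ solves a linear, homogeneous, locally uniformly elliptic equation with locally bounded coefficients. For $\theta\in\Theta$, the strong maximum principle and Hopf's lemma give $b_\theta>0$ for $\xi<\theta$ and $\partial_\xi b<0$ at $\xi=\theta$. Since $b_\theta$ diverges at $-\infty$ locally uniformly in $\theta$, compactness shows that $\Theta$ is open. Thus $\Theta=\R$, and $b$ is strictly decreasing in $\xi$. But the two chosen points have the same $\beta$ and $\omega$ and different $\xi$, a contradiction.
\end{proof}

\subsection{Comparison with light cones}\label{sec:comparison}
In this subsection $\Sigma$ is the graph of a solution of \eqref{eq:modified}, and all geometric quantities refer to $\tilde g$. By Lemma \ref{lem:compactness}(ii), $\Sigma$ lies in a fixed compact set. All constants are independent of $\Sigma$ and $\eps$.

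For $o=(t_0,x_0)\in\Sigma$, let $\Sigma(o,R)$ be the part of $\Sigma$ above the closed $\sigma_0$-ball of radius $R$ centered at $x_0$. For a small fixed $R_0$, the set $\Sigma(o,R_0)$ lies in a normal neighborhood of $o$. There we define
\[
\Gamma(p):=\tfrac12\tilde g(\exp_o^{-1}p,\exp_o^{-1}p),\qquad \tau:=t_0-t,\qquad X:=\tilde\nabla\Gamma=-\hat\tau\,\partial_t+X',
\]
with $X'$ tangent to $S$, and $r^2:=\hat\tau^2+|X'|^2$. By achronality, $\Gamma\geq0$ on $\Sigma$. The Gauss lemma gives $\tilde g(X,X)=2\Gamma$, and hence $\tilde\nabla_XX=X$. Together with Taylor's formula in normal coordinates, this yields
\begin{equation}\label{eq:synge}
\begin{gathered}
|X'|^2=\hat\tau^2+2\Gamma,\qquad \hat\tau=\tau+O(r^2),\\
\tilde\nabla^2\Gamma=\tilde g+\mathcal E,\qquad \mathcal E=O(r^2),\qquad \mathcal E(X,\cdot)=0.
\end{gathered}
\end{equation}
The last identity is what keeps the next estimate uniform when the tilt is large.

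\begin{lemma}\label{lem:touch}
There are $z_0,C>0$ with the following property. Suppose that the restriction of $Q=\Gamma-G(\tau)$ to $\Sigma(o,R_0)$ has a local minimum at an interior point $p$, with $G$ of class $C^2$ near $\tau(p)$. Suppose also that, for some $z\in(0,z_0]$, we have at $p$
\[
0\leq\tau\leq z,\qquad\Gamma\leq z^2,\qquad 0<G'\leq2z,\qquad G''\geq\frac{G'}{2z}.
\]
Then $|\hat\tau-\tau|\leq Cz^2$ at $p$, and the number $\mu:=(\hat\tau+G')/w$ satisfies
\begin{equation}\label{eq:touch}
\mu^2\leq5zG',\qquad -\tilde H\mu+\frac{G''\hat\tau^2}{10zG'}\leq n+Cz.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:synge}, $r^2=2\hat\tau^2+2\Gamma\leq6z^2+Cr^4$. Since $r\leq CR_0$ is small, we get $r\leq Cz$ and $|\hat\tau-\tau|\leq Cz^2$.

At $p$ the vector $\tilde\nabla Q=X-G'\partial_t$ is normal to $\Sigma$. Comparing $t$-components, we find
\[
X-G'\partial_t=-\mu\tilde\nu.
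\]
Here $\mu\neq0$, because $X$ is not timelike. The spatial components give $\mu^2(w^2-1)=|X'|^2\geq\hat\tau^2$. Therefore, for $z_0$ small,
\begin{equation}\label{eq:mu}
\mu^2\leq(\hat\tau+G')^2-\hat\tau^2\leq5zG',\qquad w^2-1\geq\frac{\hat\tau^2}{5zG'},\qquad r^2\leq2\mu^2w^2.
\end{equation}
From $\mathcal E(X,\cdot)=0$ we get $\mu^2\mathcal E(\tilde\nu,\tilde\nu)=(G')^2\mathcal E(\partial_t,\partial_t)$. Hence
\[
|\tr_\Sigma\mathcal E|=|\tr_{\tilde g}\mathcal E+\mathcal E(\tilde\nu,\tilde\nu)|\leq Cr^2+C(G')^2w^2.
\]
Moreover, $|\nabla^\Sigma\tau|^2=w^2-1$ and $|\tr_\Sigma\tilde\nabla^2\tau|\leq Cw^2$. Consequently,
\[
0\leq\Delta_\Sigma Q=\tr_\Sigma\tilde\nabla^2Q+\tilde H\,dQ(\tilde\nu)
\leq n-(G''-CG')(w^2-1)+Cz+\tilde H\mu.
\]
For $z_0$ small we have $CG'\leq G''/2$, and \eqref{eq:touch} follows from \eqref{eq:mu}.
\end{proof}

Near $\scri^+$ we use the functions
\[
G_a(\tau):=a^{1/2}(\tau+a)^{3/2}-a^2,\qquad Q_a:=\Gamma-G_a(\tau).
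\]

\begin{lemma}\label{lem:neck}
Let $L:=(100n)^4$. There is $R_1\in(0,R_0)$ with the following property. Let $o$ be a maximum point of $t$ on $\Sigma$, and let $\max\{T-t(o),\eps^3\}\leq a\leq R_1$. If the minimum of $Q_a$ on $\Sigma(o,R_1)$ is attained at an interior point $p$, then
\[
F_\eps(p)>0\qquad\text{and}\qquad\tau(p)+a\leq La.
\]
\end{lemma}

\begin{proof}
We have $\tau\geq0$ on $\Sigma$. At $p$, put $z=\tau+a\leq CR_1$ and $y=\sqrt{a/z}\in(0,1]$. Then
\[
\tau=(1-y^2)z,\qquad G_a'=\tfrac32yz,\qquad G_a''=\frac{G_a'}{2z}.
\]
Since $Q_a(p)\leq Q_a(o)=0$, we also have $\Gamma\leq G_a\leq z^2$. So Lemma \ref{lem:touch} applies if $R_1$ is small, and it gives
\[
\Bigl(1+\frac y2-Cz\Bigr)z\leq\mu w\leq2z,\qquad 0<\mu\leq3z\sqrt y,\qquad
\frac{G_a''\hat\tau^2}{10zG_a'}\geq\frac{1-2y}{20}-Cz.
\]
At $p$ we have $T-t\leq z\leq d$, so that $\rho_\eps(s)\leq z$ and, by \eqref{eq:F}, $nw-F_\eps>0$. The equation and \eqref{eq:conformal} now imply
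\[
-\tilde H\mu\geq\frac{n\mu w-F_\eps\mu}{z}-C\mu w\geq n+\frac{ny}2-3F_\eps^+\sqrt y-Cz.
\]
Inserting these bounds in \eqref{eq:touch}, we obtain $\frac1{20}\leq3F_\eps^+\sqrt y+Cz$. For $R_1$ small, this forces $F_\eps^+\sqrt y\geq\frac1{100}$. Thus $F_\eps(p)>0$ and, since $F_\eps\leq n$, also $z/a=y^{-2}\leq L$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:truncation}}
If the statement fails, there are $\eps_j\to0$ and solutions $u_j$ of the corresponding truncated problems with $\max|u_j|>T-1/j$. The hypotheses are invariant under time reversal, which replaces $f$ by $-f(-t,x)$. So we may assume that $\max u_j>T-1/j$.

Write $\Sigma_j=\Sigma_{u_j}$, let $o_j=(t_j,x_j)$ be a highest point of $\Sigma_j$, and put $s_j=T-t_j<1/j$. We pass to subsequences without comment. By Lemma \ref{lem:compactness}(ii) and the Arzel\`a--Ascoli theorem, the points $o_j$ converge and $u_j\to u_\infty$ uniformly, with $\max u_\infty\geq T$. Since $S$ is connected, Lemma \ref{lem:causal} gives
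\begin{equation}\label{eq:min}
\min u_\infty>-T.
\end{equation}
Call a point of $\Sigma_\infty:=\Sigma_{u_\infty}$ a \emph{null point} if it is the future endpoint of a nontrivial null geodesic segment contained in $\Sigma_\infty$. We show that null points exist, and then that \eqref{eq:min} rules them out.

\medbreak
\noindent\emph{Step 1: $\Sigma_\infty$ has a null point.}
We claim that there are $a_j\to0$, with $a_j\geq\max\{s_j,\eps_j^3\}$, such that for large $j$ the minimum of $Q_{a_j}$ on $\Sigma_j(o_j,R_1)$ is not attained in the interior.

Suppose first that $s_j\leq\eps_j^{5/2}$ for all $j$, and take $a_j=\eps_j^{5/2}$. By Lemma \ref{lem:neck}, at an interior minimum point we would have $F_{\eps_j}>0$ and $s\leq La_j<\eps_j^2$. This contradicts the definition of $f_{\eps_j}$.

Suppose instead that $s_j>\eps_j^{5/2}$ for all $j$. Take normal coordinates $x$ for $\sigma_T$ centered at $x_j$, and rescale by $(s,x)=s_j(s',x')$. Then $\Sigma_j$ becomes a graph $s'=v_j(x')$ over balls exhausting $\R^n$. The functions $v_j$ are equi-Lipschitz and satisfy $v_j\geq1=v_j(0)$. Since $\eps_j^3/s_j\to0$, the metrics $g_{\eps_j}$ converge smoothly on compact subsets of $\{s'>0\}$ to $\kappa_\infty^{-2}g_0$, where $\kappa_\infty=\kappa(\lim o_j)$. Moreover,
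\[
\frac{\log s}{\log\eps_j}=\frac{\log s_j}{\log\eps_j}+\frac{\log s'}{\log\eps_j},
\]
and the last term tends smoothly to zero. So $F_{\eps_j}$ converges smoothly to a \emph{constant} $nh$, and $h\leq h_0<1$ by \eqref{eq:F}.

For $\ell\in\mathbb N$, the function $\zeta=\ell-s'-\frac12\sqrt{1+|x'|^2}$ has timelike gradient for $g_0$, and $\{\zeta\geq0,\ s'\geq1\}$ is compact. Hence Lemma \ref{lem:gradient}(ii) bounds the tilt of $v_j$ on every ball, uniformly for large $j$. By interior elliptic estimates \cite{GT}, $v_j\to v$ in $C^\infty_{\rm loc}(\R^n)$, and $v$ satisfies the hypotheses of Lemma \ref{lem:liouville}. By that lemma there is $x_*\in\R^n$ such that, with $\tau_*:=v(x_*)-1$,
\[
\alpha:=\frac{\tau_*}{2L}\geq1,\qquad\tfrac12\bigl(|x_*|^2-\tau_*^2\bigr)\leq\alpha^2.
\]
Take $a_j=\alpha s_j$, and let $p_j\in\Sigma_j$ be the point above $x'=x_*$. Then
\[
\lim_{j\to\infty}\frac{Q_{a_j}(p_j)}{a_j^2}
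=\frac{|x_*|^2-\tau_*^2}{2\alpha^2}-(2L+1)^{3/2}+1<-L^{3/2}.
\]
At an interior minimum point, Lemma \ref{lem:neck} would give $Q_{a_j}\geq-G_{a_j}\geq-L^{3/2}a_j^2$. This is impossible for large $j$, and the claim is proved.

In both cases the minimum is attained at a point $q_j$ above the sphere of radius $R_1$ about $x_j$. There
\[
0\leq\Gamma(q_j)\leq G_{a_j}(\tau(q_j))\leq Ca_j^{1/2}\longrightarrow0.
\]
The limits $o$ of $o_j$ and $q$ of $q_j$ are therefore distinct points of $\Sigma_\infty$ joined by a null geodesic, with $t(q)\leq t(o)$. By Lemma \ref{lem:causal}, $o$ is a null point.

\medbreak
\noindent\emph{Step 2: $\Sigma_\infty$ has no null point.}
This is a one-sided form of the extension property of light rays due to Bartnik and Simon \cite{BS} and Bartnik \cite{Ba88a}. We first observe that
\begin{equation}\label{eq:onesided}
\tilde H\leq Cw\quad\text{on }\Sigma_j,
\end{equation}
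uniformly for large $j$. For $t\geq T-d$ this follows from \eqref{eq:conformal} and \eqref{eq:F}. By \eqref{eq:min}, the rest of $\Sigma_j$ lies in a fixed compact subset of $M$, where $\tilde H=\Omega^{-1}(f+n\,d\Omega(\tilde\nu))$ for large $j$.

Let $m=10n+11$, and let $R_2\in(0,R_0)$ be small, depending only on the constants in Lemma \ref{lem:touch} and \eqref{eq:onesided}. Let $o=(t_0,x_0)$ be any null point. Choose a point $p_*\neq o$ on its null segment, above the ball of radius $R_2$ about $x_0$ and close to $o$, and put $\tau_*=t_0-t(p_*)>0$. Let $o_j'$ and $p_j'$ be the points of $\Sigma_j$ on the vertical lines through $o$ and $p_*$. For $\delta\in(0,1)$, consider on $\Sigma_j(o_j',R_2)$ the function
\[
Q=\Gamma-G(\tau),\qquad G(\tau)=\delta(\tau^+)^m,
\]
with $\Gamma$ and $\tau$ based at $o_j'$. We have $Q(p_j')\to-\delta\tau_*^m$. So, for large $j$, a minimum point $q_j$ of $Q$ satisfies $\tau\geq\tau_*/2$ and $0\leq\Gamma\leq\delta\tau^m$.

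Suppose that $q_j$ is interior. Lemma \ref{lem:touch} applies with $z=\tau\leq CR_2$, and it gives $0<\mu w\leq4\tau$. Since $G''/G'=(m-1)/\tau$, inequalities \eqref{eq:touch} and \eqref{eq:onesided} yield
\[
n+1=\frac{m-1}{10}\leq n+C\tau,
\]
which is false for $R_2$ small. Hence $q_j$ lies above the sphere of radius $R_2$ about $x_0$.

Letting $j\to\infty$ and then $\delta\to0$, we find a point $q\in\Sigma_\infty$ above this sphere which is joined to $o$ by a future null geodesic. This geodesic lies in $\Sigma_\infty$ by Lemma \ref{lem:causal}, so all its points other than $q$ are null points. Moreover, $t(o)-t(q)\geq cR_2$, with $c>0$ independent of $o$. Starting from any null point, we can thus find another one which is lower by at least $cR_2/2$. This contradicts the boundedness of $u_\infty$.

Steps 1 and 2 are incompatible, and Proposition \ref{prop:truncation} follows. \qed

\subsection{Conclusion}\label{sec:conclusion}

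\begin{proof}[Proof of Theorem \ref{th-existence}]
Fix $\eps<\eps_0$. The constant functions with values in $[-T,T]$ form a connected subset of $\mathcal K$ meeting both $\mathcal A^-$ and $\mathcal A^+$. By Lemma \ref{lem:compactness}(i), one of them lies in $\mathcal Z$. Then Lemma \ref{lem:compactness}(iii) provides a solution of \eqref{eq:modified}, whose graph solves \eqref{eq:problem} by Proposition \ref{prop:truncation}.

Conversely, if $\Sigma_u$ solves \eqref{eq:problem}, then $u$ solves \eqref{eq:modified} for all small $\eps$. Hence $|u|\leq T-\eps_0$. Lemma \ref{lem:gradient}(ii), with $\zeta=t+T+1$, gives a uniform bound on the tilt. Elliptic estimates \cite{GT} then give compactness in $C^\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-vacuum}]
Here $n=3$ and $\Lambda=3\kappa^2$, so that $n\kappa=\sqrt{3\Lambda}$. Let $|H|<n\kappa$. If $(g_2)$ holds, then $(M,g)$ is not de Sitter space and Theorem \ref{th-existence} applies. Otherwise we use Galloway's theorem \cite{Ga} (see also \cite{GaSo}): \emph{a four-dimensional asymptotically simple and de Sitter spacetime which satisfies $\Ric=\Lambda g$ and contains a null line is isometric to de Sitter space.} In de Sitter space, the sections of the hyperboloid by spacelike hyperplanes realize every $|H|<n\kappa$, and for each $H$ their boosts form a non-compact family.

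Finally, suppose that a Cauchy hypersurface $\Sigma$ has $H_\Sigma\geq n\kappa$. Every point in its past is reached by a maximizing normal geodesic. Along the past-directed normal geodesics, before the first focal point, the expansion $\vartheta$ satisfies $\vartheta(0)\leq-n\kappa$ and $\vartheta'\leq n\kappa^2-\vartheta^2/n$. Hence $\vartheta\leq-n\kappa$, and the past of $\Sigma$ has volume at most $\Vol(\Sigma)/(n\kappa)$. But this volume is infinite by $(g_1)$. The case $H_\Sigma\leq-n\kappa$ is excluded in the same way.
\end{proof}

\section{Proof of Theorem \ref{th-multiplicity}}\label{sec:multiplicity}

Take $f=0$, choose the extensions of $\sigma_t$ and $\psi$ even in $t$, and fix $\eps<\eps_0$. The time reflection is an isometry of $g_\eps$. Therefore $I_\eps$ is even, $I_\eps(0)=0$, the semiflow is odd, and $\mathcal A^-=-\mathcal A^+$. For a compact symmetric set $Y\subset\mathcal K\setminus\{0\}$, let $\gamma(Y)$ be its Krasnosel'skii genus. It can be computed in $C(S)$, since the uniform and the smooth topologies agree on $Y$.

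Let $V$ be the span of the first $k+1$ eigenfunctions of the Jacobi operator. For small $\varrho>0$, the set
\[
P:=\{\varrho\,\Omega(0,\cdot)\varphi:\varphi\in V,\ \|\varphi\|_{L^2(\Sigma_0)}=1\}
\]
is contained in $\mathcal K$ and is oddly homeomorphic to $\mathbb S^k$. Since $\Sigma_0$ is totally geodesic, the second variation formula gives, uniformly on $P$,
\[
I_\eps\bigl(\varrho\,\Omega(0,\cdot)\varphi\bigr)
=\frac{\varrho^2}2\int_{\Sigma_0}\bigl(|\nabla\varphi|^2+\Ric(\nu,\nu)\varphi^2\bigr)+O(\varrho^3)
\leq\frac{\lambda_k}2\varrho^2+O(\varrho^3).
\]
We fix $\varrho$ so small that $\max_PI_\eps<0$.

We claim that the compact symmetric set $Y:=P\cap\mathcal Z$ has genus at least $k$. By Lemma \ref{lem:compactness}(i), the function
\[
u\longmapsto\dist(u,P\setminus\mathcal A^+)-\dist(u,P\setminus\mathcal A^-),
\]
with distances taken in $C(S)$, is continuous and odd on $P$, and it vanishes exactly on $Y$. In particular $Y\neq\emptyset$. Suppose that there is a continuous odd map $Y\to\R^{k-1}\setminus\{0\}$. Extend it to a continuous odd map on $P$, and add the above function as a last component. We obtain an odd map $\mathbb S^k\to\R^k$ without zeros, against the Borsuk--Ulam theorem. This proves the claim.

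The set $\widehat Y$ of Lemma \ref{lem:compactness}(iii) is compact, symmetric and positively invariant. By \eqref{eq:decrease}, $I_\eps\leq\max_PI_\eps<0$ on it, so $0\notin\widehat Y$. We now run the classical genus argument \cite{Cl} inside $\widehat Y$. For $i=1,\dots,k$, put
\[
c_i:=\inf\Bigl\{\max_{Y'}I_\eps:\ Y'\subset\widehat Y\text{ compact and symmetric},\ \gamma(Y')\geq i\Bigr\},
\]
so that $-\infty<c_1\leq\cdots\leq c_k<0$. If $\widehat Y$ contains infinitely many solutions of \eqref{eq:modified}, we already have $k$ pairs with negative energy. Assume that it contains finitely many.

Suppose that $c:=c_i=\cdots=c_{i+\ell}$ for some $\ell\geq0$, and let $K_c$ be the set of solutions in $\widehat Y$ at level $c$. Its genus is $0$ if it is empty and $1$ otherwise. Choose a symmetric, relatively open neighborhood $N\subset\widehat Y$ of $K_c$ with $\gamma(\overline N)=\gamma(K_c)$. There is $\delta>0$ such that
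\[
u\in\widehat Y\setminus N,\quad I_\eps(u)\leq c+\delta\quad\Longrightarrow\quad I_\eps(\Phi_1u)\leq c-\delta.
\]
Indeed, otherwise compactness would give $u\in\widehat Y\setminus N$ with $c\leq I_\eps(\Phi_1u)\leq I_\eps(u)\leq c$, and then $u\in K_c$ by \eqref{eq:decrease}.

Take $Y'$ with $\gamma(Y')\geq i+\ell$ and $\max_{Y'}I_\eps\leq c+\delta$. By the definition of $c_i$, the set $\Phi_1(Y'\setminus N)$ has genus at most $i-1$. Subadditivity and monotonicity of the genus then give
\[
i+\ell\leq\gamma(Y'\setminus N)+\gamma(\overline N)\leq i-1+\gamma(K_c).
\]
Hence $K_c\neq\emptyset$ and $\ell=0$. The levels $c_1,\dots,c_k$ are therefore distinct, and each of them carries a pair $\pm u$ of solutions of \eqref{eq:modified}.

By Proposition \ref{prop:truncation}, the corresponding graphs are maximal Cauchy hypersurfaces of $(M,g)$. They lie in the region where $g_\eps=g$, so $I_\eps(u)<0$ means that $\Vol_g(\Sigma_{\pm u})>\Vol_g(\Sigma_0)$. \qed

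\end{document}
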